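\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sm}{\mathbf{S}_m}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tbw}{\tilde{\mathbf{w}}}
\newcommand{\hbw}{\hat{\mathbf{w}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Fr}{\mathrm{F}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title{A Simple Differentially Private PTAS for Rank Aggregation}
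\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemeny rank aggregation asks for the ranking of $m$ candidates that has the fewest pairwise disagreements with the rankings of $n$ users. Hillebrand et al.\ (AAAI'26) give differentially private (DP) polynomial-time approximation schemes (PTASes) for this problem, with additive error $\tO(m^{27/7}/\eps n)$ under $\eps$-DP and $\tO_\delta(m^{65/22}/\eps n)$ under $(\eps,\delta)$-DP. Their proof combines two algorithms, one for small $n$ and one for large $n$. We give a short proof with a single algorithm: add noise to the matrix of pairwise preferences, move to the nearest valid matrix in spectral norm, and run the non-private PTAS. The additive errors also improve, to $\tO(m^{3}/\eps n)$ and $\tO_\delta(m^{2.5}/\eps n)$, which match the known lower bounds up to logarithmic factors.
\end{abstract}

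\section{Introduction}

In \emph{rank aggregation}, each of $n$ users orders the same $m$ candidates, and we must output one ordering that represents them all. The criterion of \citet{Kemeny59} charges an ordering for each pair of candidates on which it disagrees with a user, and averages the charge over the users. Minimizing this cost is the \emph{Kemeny rank aggregation problem}. It is NP-hard \citep{BTT89,DKNS01}, but it has fast constant-factor approximations \citep{DG77,ACN08} and a PTAS \citep{KS07}.

A ranking can reveal a great deal about the person who submits it, so we ask that the output be differentially private. Call two datasets \emph{neighbors} if one is obtained from the other by replacing a single ranking.

\begin{definition}[\citealp{DMNS06,DKMMN06}]
A randomized algorithm $\mathcal{M}$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal{M}(\Pi)\in\cO]\le e^{\eps}\Pr[\mathcal{M}(\Pi')\in\cO]+\delta$ for all neighbors $\Pi,\Pi'$ and all events $\cO$. It is \emph{$\eps$-DP}, or \emph{pure-DP}, if this holds with $\delta=0$.
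\end{definition}

Privacy forces an additive error. An \emph{$(\alpha,\beta)$-approximation algorithm} is one whose expected cost on every dataset is at most $\alpha\cdot\mathrm{OPT}+\beta$. \citet{HEM17} obtained $\alpha=1$ in exponential time. \citet{AGKM22} gave the first private PTASes, together with lower bounds on $\beta$. \citet{HMSV26} then lowered the additive error of the PTASes, and asked whether the remaining gap to the lower bounds can be closed. To our knowledge, theirs is the only previous proof of the improved bounds.

\subsection{Our Contributions}

\paragraph{Kemeny Ranking.}
We give a simpler proof of the PTAS theorem of \citet[Theorem~5.1]{HMSV26}, in a stronger form (Theorem~\ref{thm:main}). As Table~\ref{tab:results} shows, our exponents of $m$ equal those of the lower bounds. This answers their question up to logarithmic factors.

\begin{table}[t]
\centering
\begin{tabular}{llll}
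\hline
 & $\alpha$ & $\eps n\cdot\beta$ & \\
\hline
$(\eps,\delta)$-DP & $1+\xi$ & $\tO(m^{3})$ & \citet{AGKM22}\\
 & $1+\xi$ & $\tO(m^{65/22})$ & \citet{HMSV26}\\
 & $2$ & $\tO(m^{2.5})$ & \citet{HMSV26}\\
 & any constant & $\Omega(m^{2.5})$ & \citet{AGKM22} [lower bound]\\
 & $1+\xi$ & $O(m^{2.5}\log m)$ & \textbf{Theorem~\ref{thm:main}}\\
\hline
$\eps$-DP & $1+\xi$ & $\tO(m^{4})$ & \citet{AGKM22}\\
 & $1+\xi$ & $\tO(m^{27/7})$ & \citet{HMSV26}\\
 & $2$ & $\tO(m^{3})$ & \citet{HMSV26}\\
 & any constant & $\Omega(m^{3})$ & \citet{AGKM22} [lower bound]\\
 & $1+\xi$ & $O(m^{3}\log^2 m)$ & \textbf{Theorem~\ref{thm:main}}\\
\hline
\end{tabular}
\caption{Polynomial-time $(\alpha,\beta)$-approximations for Kemeny rank aggregation, with the dependence on $\xi$ and $\delta$ suppressed. The lower bounds are attained at $n=\Theta(\sqrt m/\eps)$ with $\delta=o(1/n)$, and at $n=\Theta(m/\eps)$, respectively.}
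\label{tab:results}
\end{table}

The earlier proof has two cases. For small $n$, it reduces to private algorithms for two-way marginals \citep{DNT15,Nikolov23} and balances two errors through a bucket size. For large $n$, it privately classifies the pairs of candidates, rewrites the instance, and takes a union bound over all rankings. A fallback algorithm then turns the high-probability guarantee into an expected one.

Our proof needs none of these steps. It consists of one bound on the noise (Theorem~\ref{thm:release}), one bound on singular values (Lemma~\ref{lem:sv}), and the triangle inequality. It relies on textbook facts and, like both earlier proofs of a private PTAS, on the non-private PTAS.

\paragraph{Footrule Ranking.}
The same two bounds also recover the footrule theorem of \citet[Theorem~4.1]{HMSV26} in all three of its privacy models. This is not needed for the PTAS, and we defer it to Appendix~\ref{app:footrule}.

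\subsection{Technical Overview}

Like \citet{AGKM22}, we add noise to the matrix of pairwise preferences and then run the non-private PTAS. The obstacle, identified by \citet{HMSV26}, is the following. Independent noise mostly cancels in the cost of a ranking, but it creates negative weights, which the PTAS does not accept. Clipping the weights introduces a bias and destroys the cancellation.

\paragraph{Projecting Instead of Clipping.}
The spectral norm detects cancellation. An $m\times m$ matrix of independent noise of size $\sigma$ has spectral norm about $\sigma\sqrt m$, whereas a uniform bias of size $\sigma$ has spectral norm $\sigma m$. We therefore replace the noisy matrix by the valid matrix closest to it in spectral norm. The true matrix is valid, so this at most doubles the spectral error.

The cost of a ranking is an inner product with a permuted triangular matrix, whose nuclear norm is $O(m\log m)$. Hence every cost changes by $O(\sigma m^{1.5}\log m)$, compared with $\sigma m^2$ for clipping. This holds for every $n$.

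Repairing noisy answers by convex optimization goes back to \citet{BCDKMT07}. Closest to our use is the work of \citet{GRU12}, who repair a noisy graph in the cut norm. The logarithmic factor for triangular matrices is classical \citep{KP70}. We derive it from the decomposition into within-bucket and cross-bucket comparisons that \citet{HMSV26} use in their algorithm for small $n$.

\paragraph{Noise for Pure-DP.}
Laplace noise is already enough to improve on the exponent $27/7$ (Remark~\ref{rem:laplace}). To reach the exponent $3$, we use the nuclear norm a second time, now as a bound on the sensitivity.

The spectral error that we need for this sensitivity is known. \citet{DN25} and \citet{DNM26} obtain it from the $K$-norm mechanism \citep{HT10}, which calls for a log-concave sampler and a study of the singular values of the noise. We instead add a product of two Gaussian matrices, which is easy to sample and to bound. This product is an off-diagonal block of the Wishart noise proposed by \citet{JXZ16}. Adding a whole Wishart matrix is not pure-DP, since the support of the output depends on the data. Using only an off-diagonal block removes this defect.

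\section{Preliminaries}

\subsection{Rank Aggregation}

Let $m\ge2$, and let $\Sm$ be the set of permutations of $[m]=\{1,\dots,m\}$. A ranking $\pi\in\Sm$ puts candidate $u$ in position $\pi(u)$. For a dataset $\Pi=(\pi_1,\dots,\pi_n)$, define the $m\times m$ matrices
\[
(T_\pi)_{uv}:=\bone[\pi(u)<\pi(v)],\qquad \bw^\Pi:=\frac1n\sum_{i\in[n]}T_{\pi_i}.
\]
With $\langle A,B\rangle:=\sum_{u,v}A_{uv}B_{uv}$, the cost of a ranking $\psi$ under a weight matrix $\bw$ is
\[
\cost_{\bw}(\psi):=\sum_{u,v:\ \psi(u)<\psi(v)}w_{vu}=\langle T_\psi^\top,\bw\rangle .
\]
The Kemeny objective is $\cost_{\bw^\Pi}$. The matrix $\bw^\Pi$ lies in the convex set of \emph{valid} matrices
\[
\cW:=\{\bw\in[0,1]^{m\times m}: w_{uu}=0\text{ for all }u,\ \ w_{uv}+w_{vu}=1\text{ for all }u\ne v\}.
\]
By \emph{efficient} we mean running time polynomial in $n$ and $m$. As in the earlier work, we assume exact sampling from continuous distributions.

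\begin{theorem}[\citealp{KS07}]\label{thm:KS}
For each constant $\xi>0$, there is a polynomial-time algorithm that, given $\bw\in\cW$, returns a ranking of expected cost at most $(1+\xi)\min_{\psi}\cost_{\bw}(\psi)$.
\end{theorem}

\subsection{Matrices}

Let $s_1(A)\ge s_2(A)\ge\cdots$ be the singular values of $A$. We use the spectral norm $\|A\|=s_1(A)$, the nuclear norm $\|A\|_*=\sum_r s_r(A)$, and the Frobenius norm $\|A\|_\Fr$. Recall that $|\langle A,B\rangle|\le\|A\|_*\|B\|$, and that $s_r(A)\le\|A-C\|$ whenever $C$ has rank less than $r$.

\begin{fact}\label{fact:gauss}
Let $X$ be a $p\times k$ matrix with independent $\cN(0,1)$ entries.
\begin{enumerate}
\item[(a)] $\E\|X\|\le\sqrt p+\sqrt k$ \citep[Theorem~7.3.1]{Vershynin18}.
\item[(b)] If $k\ge p$, then $XX^\top$ has a density on the symmetric $p\times p$ matrices. It is proportional to $\det(S)^{(k-p-1)/2}e^{-\tr(S)/2}$ at positive definite $S$, and is zero elsewhere \citep[Theorem~3.2.1]{Muirhead82}.
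\end{enumerate}
\end{fact}

\subsection{Differential Privacy}

Following \citet{HMSV26}, we take $0<\eps\le1$ and $0<\delta<1/2$. The \emph{sensitivity} of a matrix-valued function $f$ in a given norm is the largest norm of $f(\Pi)-f(\Pi')$ over neighbors $\Pi,\Pi'$. Post-processing the output of a DP algorithm preserves its privacy guarantee.

\begin{fact}[Gaussian mechanism; {\citealp[Theorem~A.1]{DR14}}]\label{fact:gm}
If $f$ has Frobenius sensitivity at most $\Delta_\Fr$, then adding independent $\cN(0,\sigma^2)$ noise to its entries, with $\sigma=\Delta_\Fr\sqrt{2\ln(2/\delta)}/\eps$, is $(\eps,\delta)$-DP.
\end{fact}

\section{DP Matrix Release in Spectral Norm}

We first show how to release a matrix with small spectral error.

\begin{theorem}\label{thm:release}
Let $f$ map datasets to $\R^{m\times m}$, with sensitivity at most $\Delta_*$ in the nuclear norm and at most $\Delta_\Fr$ in the Frobenius norm. Releasing $f(\Pi)+Z$ is
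\begin{itemize}
\item $\eps$-DP, with $\E\|Z\|\le 8m\Delta_*/\eps$, if $Z=(\Delta_*/\eps)\,GH^\top$ and all entries of $G,H\in\R^{m\times(2m+1)}$ are independent $\cN(0,1)$ variables;
\item $(\eps,\delta)$-DP, with $\E\|Z\|\le2\sigma\sqrt m$, if $Z$ is the noise of Fact~\ref{fact:gm}.
\end{itemize}
\end{theorem}

\begin{proof}
The second item follows from Facts~\ref{fact:gm} and~\ref{fact:gauss}(a). For the first, independence and Fact~\ref{fact:gauss}(a) give $\E\|GH^\top\|\le(\sqrt m+\sqrt{2m+1})^2\le8m$. It remains to prove privacy.

Stack $G$ above $H$ to form a $2m\times(2m+1)$ matrix $X$, so that $GH^\top$ is the upper right block of $XX^\top$. For these dimensions, the power of the determinant in Fact~\ref{fact:gauss}(b) is zero. Thus $XX^\top$ has density $q(S)=c\,e^{-\tr(S)/2}\,\bone[S\succ0]$ for a constant $c$. If $Q\succeq0$, then $S-Q\succ0$ implies $S\succ0$, and so
\begin{equation}\label{eq:shift}
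q(S-Q)\le e^{\tr(Q)/2}\,q(S)\qquad\text{for every symmetric }S.
\end{equation}
The left side is the density of $XX^\top+Q$.

Given any $D\in\R^{m\times m}$, with singular value decomposition $D=U\Sigma V^\top$, take
\[
Q=\begin{pmatrix}U\\V\end{pmatrix}\Sigma\begin{pmatrix}U\\V\end{pmatrix}^{\!\top}\succeq0 .
\]
This matrix has upper right block $D$ and trace $2\|D\|_*$. Integrating \eqref{eq:shift} over the matrices $S$ whose upper right block lies in an event $\cO$, we get
\[
\Pr[GH^\top+D\in\cO]\le e^{\|D\|_*}\Pr[GH^\top\in\cO].
\]
For neighbors $\Pi,\Pi'$, apply this with $D=(\eps/\Delta_*)(f(\Pi)-f(\Pi'))$. Since $\|D\|_*\le\eps$ and $f(\Pi)+Z=f(\Pi')+(\Delta_*/\eps)(GH^\top+D)$, the release is $\eps$-DP.
\end{proof}

\section{From Matrix Release to a PTAS for Kemeny Rank Aggregation}

We now prove the main result. Since $3<27/7$ and $2.5<65/22$, it implies Theorem~5.1 of \citet{HMSV26}.

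\begin{theorem}\label{thm:main}
Fix $\xi\in(0,1]$. Kemeny rank aggregation has an efficient $(1+\xi,\beta)$-approximation algorithm with
\begin{itemize}
\item $\beta=O\left(\dfrac{m^3\log^2m}{\eps n}\right)$ under $\eps$-DP,
\item $\beta=O\left(\dfrac{m^{2.5}\log m\,\sqrt{\log(1/\delta)}}{\eps n}\right)$ under $(\eps,\delta)$-DP.
\end{itemize}
\end{theorem}

The only property of rankings that the analysis needs is the next lemma. Let $L:=m(1+\ln m)$.

\begin{lemma}\label{lem:sv}
For all $\pi\in\Sm$ and $r\in[m]$, we have $s_r(T_\pi)\le m/r$. Consequently, $\|T_\pi\|_*\le L$.
\end{lemma}

\begin{proof}
Cut the ranking $\pi$ into $r$ buckets of consecutive candidates, each of size at most $\lceil m/r\rceil$. Write $T_\pi=C+N$, where $C$ keeps the entries $(u,v)$ with $u$ and $v$ in different buckets, and $N$ keeps the rest.

Row $u$ of $C$ depends only on the bucket of $u$, and is zero for the last bucket. So $C$ has rank less than $r$. The $0/1$ matrix $N$ has at most $\lceil m/r\rceil-1\le m/r$ ones in each row and each column. So, for unit vectors $x$ and $y$,
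\[
x^\top Ny\le\sum_{u,v}N_{uv}\,\frac{x_u^2+y_v^2}{2}\le\frac mr .
\]
Hence $s_r(T_\pi)\le\|N\|\le m/r$. Summing over $r$ gives $\|T_\pi\|_*\le L$.
\end{proof}

\begin{algorithm}[h]
\caption{DP PTAS for Kemeny Rank Aggregation}
\label{alg:main}
\textbf{Input:} Rankings $\Pi=(\pi_1,\dots,\pi_n)$\\
\textbf{Output:} A ranking $\psi\in\Sm$
\begin{algorithmic}[1]
\STATE $\tbw\gets\bw^\Pi+Z$, with $Z$ as in Theorem~\ref{thm:release} for $\Delta_*=2L/n$ and $\Delta_\Fr=m/n$
\STATE $\hbw\gets$ a matrix in $\cW$ with $\|\hbw-\tbw\|\le\min_{\bw'\in\cW}\|\bw'-\tbw\|+1/n$
\RETURN the ranking $\psi$ that the algorithm of Theorem~\ref{thm:KS} finds on $\hbw$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We analyze Algorithm~\ref{alg:main}, writing $\bw=\bw^\Pi$.

\smallskip\noindent\textbf{Privacy.}
Replacing a ranking $\pi$ by $\pi'$ changes $\bw$ by $(T_{\pi'}-T_\pi)/n$. This difference has nuclear norm at most $2L/n$ by Lemma~\ref{lem:sv}. Its entries lie in $[-1/n,1/n]$, so its Frobenius norm is at most $m/n$. Line~1 is therefore private by Theorem~\ref{thm:release}, and the remaining lines are post-processing.

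\smallskip\noindent\textbf{Accuracy.}
Condition on $Z$. Since $\bw\in\cW$, Line~2 ensures $\|\hbw-\tbw\|\le\|Z\|+1/n$, and hence $\|\hbw-\bw\|\le2\|Z\|+1/n$. By Lemma~\ref{lem:sv}, every ranking $\phi$ satisfies
\[
|\cost_{\hbw}(\phi)-\cost_{\bw}(\phi)|=|\langle T_\phi^\top,\hbw-\bw\rangle|\le L\,(2\|Z\|+1/n)=:\gamma .
\]
Let $\psi^*$ be optimal for $\bw$. Theorem~\ref{thm:KS} gives
\[
\E[\cost_{\bw}(\psi)\mid Z]\le\E[\cost_{\hbw}(\psi)\mid Z]+\gamma
\le(1+\xi)\cost_{\hbw}(\psi^*)+\gamma
\le(1+\xi)\cost_{\bw}(\psi^*)+3\gamma .
\]
Averaging over $Z$, we may take
\begin{equation}\label{eq:beta}
\beta=3L\,(2\,\E\|Z\|+1/n).
\end{equation}
By Theorem~\ref{thm:release}, $\E\|Z\|$ is $O(mL/\eps n)$ under $\eps$-DP and $O(m^{1.5}\sqrt{\log(1/\delta)}/\eps n)$ under $(\eps,\delta)$-DP. Substituting these into \eqref{eq:beta} gives the two bounds.

\smallskip\noindent\textbf{Running time.}
Line~2 minimizes a convex function that is $1$-Lipschitz in the Frobenius norm, and a top pair of singular vectors gives a subgradient. The set $\cW$ is a product of segments, one for each pair of candidates, and has Frobenius diameter at most $m$. Projected subgradient descent thus reaches accuracy $1/(2n)$ in $O(m^2n^2)$ polynomial-time steps \citep[Theorem~3.2]{Bubeck15}. Rounding within $\cW$ to multiples of $1/(2mn)$ costs at most another $1/(2n)$, so Line~3 receives weights of $O(\log(mn))$ bits.
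\end{proof}

\begin{remark}\label{rem:laplace}
To recover only the bounds of \citet{HMSV26}, the noise $GH^\top$ is unnecessary. Adding independent Laplace noise of scale $b=m^2/\eps n$ to each entry is $\eps$-DP \citep{DMNS06}. An $m\times m$ matrix with independent centered entries of fourth moment $O(b^4)$ has expected spectral norm $O(b\sqrt m)$ \citep{Latala05}. So \eqref{eq:beta} gives $\beta=O(m^{3.5}\log m/\eps n)$, and $3.5<27/7$.
\end{remark}

\section{Conclusion and Discussion}

Repairing the noisy preference matrix in spectral norm gives one private PTAS for every number of users, and its additive error has the optimal exponent of $m$ under both $\eps$-DP and $(\eps,\delta)$-DP. Two questions remain. The first is whether the factors $\log^2m$ and $\log m$, which come from Lemma~\ref{lem:sv}, can be removed. The second is whether the convex program in Line~2 can be replaced by a step that runs in time nearly linear in $m^2$.

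\appendix

\section{Footrule Rank Aggregation}
\label{app:footrule}

Here the objective is $F(\psi,\Pi):=\frac1n\sum_{i}\sum_u|\psi(u)-\pi_i(u)|$. Like \citet{HMSV26}, we solve a noisy version of the assignment problem of \citet{DKNS01}. Lemma~\ref{lem:sv} and Theorem~\ref{thm:release} take the place of their weighted binary tree.

We also treat the non-interactive local model ($\eps$-LDP), in which each user reports only the output of an $\eps$-DP randomizer applied to their own ranking. Call a random variable $Y$ \emph{$\tau$-subgaussian} if $\E e^{tY}\le e^{t^2\tau^2/2}$ for all real $t$. The maximum of $k$ such variables has expectation at most $\tau\sqrt{2\ln k}$.

\begin{fact}[\citealp{DJW18,BBNS19}]\label{fact:ldp}
There is an efficient $\eps$-LDP randomizer $\mathcal{R}$ on the Euclidean ball of radius $R$ such that $\E\,\mathcal{R}(x)=x$ and $\langle\mathcal{R}(x)-x,y\rangle$ is $O(R\|y\|_2/\eps)$-subgaussian for every vector $y$.
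\end{fact}

The bounds below are those of \citet[Theorem~4.1]{HMSV26}, except that the first is smaller by a factor of $\sqrt{\log m}$.

\begin{theorem}
Footrule rank aggregation has an efficient $(1,\beta)$-approximation algorithm with
\begin{itemize}
\item $\beta=O(m^3\sqrt{\log m}/\eps n)$ under $\eps$-DP,
\item $\beta=O(m^{2.5}\sqrt{\log m\,\log(1/\delta)}/\eps n)$ under $(\eps,\delta)$-DP,
\item $\beta=O(m^{2.5}\sqrt{\log m}/\eps\sqrt n)$ under $\eps$-LDP.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M=T_{\mathrm{id}}T_{\mathrm{id}}^\top$. Then $M_{jk}=m-\max(j,k)$, so $|j-k|=2m-j-k-2M_{jk}$. Put $A=M^{2/3}$ and $B=M^{1/3}$. By Lemma~\ref{lem:sv},
\[
\Lambda:=\|A\|_*=\|B\|_\Fr^2=\sum_r s_r(T_{\mathrm{id}})^{4/3}\le4m^{4/3}.
\]
Let $(P_\pi)_{uj}=\bone[\pi(u)=j]$ and $f(\Pi)=\frac1n\sum_iP_{\pi_i}A$. Since $\langle P_\psi B,P_\pi A\rangle=\sum_uM_{\psi(u),\pi(u)}$, we have
\[
F(\psi,\Pi)=m(m-1)-2\langle P_\psi B,f(\Pi)\rangle .
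\]

Each matrix $P_\pi A$ has nuclear norm $\Lambda$, and hence Frobenius norm at most $\Lambda$. In the central model, we release $Y=f(\Pi)+Z$ by Theorem~\ref{thm:release} with $\Delta_*=\Delta_\Fr=2\Lambda/n$. In the local model, $Y=f(\Pi)+Z$ is the average of the reports $\mathcal{R}(P_{\pi_i}A)$ from Fact~\ref{fact:ldp}, with $R=\Lambda$. We output the ranking $\psi$ that maximizes $\langle P_\psi B,Y\rangle=\sum_u(YB)_{u,\psi(u)}$, which is an assignment problem.

Let $\psi^*$ be optimal for $F$. The choice of $\psi$ gives $F(\psi,\Pi)-F(\psi^*,\Pi)\le2\langle(P_\psi-P_{\psi^*})B,Z\rangle$. Since $\E Z=0$, we may take
\[
\beta=2\,\E\max_{\phi\in\Sm}\langle P_\phi B,Z\rangle .
\]
Each of these $m!$ variables is $\tau$-subgaussian, for the following values of $\tau$.
\begin{itemize}
\item Under $\eps$-DP, condition on $H$ and use $\langle P_\phi B,GH^\top\rangle=\langle P_\phi BH,G\rangle$. Then $\tau=(2\Lambda/\eps n)\|BH\|_\Fr$, and $\E\|BH\|_\Fr\le\sqrt{(2m+1)\Lambda}$.
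\item Under $(\eps,\delta)$-DP, $\tau=\sigma\|B\|_\Fr=O(\Lambda^{3/2}\sqrt{\log(1/\delta)}/\eps n)$.
\item Under $\eps$-LDP, the reports are independent, so $\tau=O(\Lambda^{3/2}/\eps\sqrt n)$.
\end{itemize}
In each case $\beta\le2\sqrt{2m\ln m}\;\E\tau$, and $\Lambda^{3/2}\le8m^2$ gives the stated bounds.
\end{proof}

\end{document}
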